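# Airline Crew Scheduling Using Confluent Flow Techniques

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic method with a worst-case guarantee is given for the periodic crew scheduling problem that Lagerholm, Peterson and Söderberg treated by Potts mean field annealing. Suppose that a legal schedule attains the unrestricted minimal waiting-time, as in all of their test problems. The method then attains this waiting-time and covers every flight exactly once. The limits on leg count and duration are exceeded by a factor of at most $\frac52\ln^2(4k)$, where $k$ is the number of rotations. For $N$ flights it takes $O(N^2\log^2N)$ operations, against $N^3$ for the Potts method.

A growing factor cannot be avoided. No constant is achievable in polynomial time unless P = NP, and $(\log N)^{1/2-\varepsilon}$ is not achievable unless NP has quasi-polynomial algorithms. The same bounds hold for decomposing a given integral flow into paths so as to minimize the longest one.

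## 1 Introduction

Crew scheduling asks for a partition of a flight timetable into *rotations*, sequences of flights that leave a *home base* (HB) and return to it. The usual approach generates candidate rotations and solves a set partitioning problem over them [3, 4]. It is effective in practice, but has no polynomial bound on its running time.

Lagerholm, Peterson and Söderberg [1] took a different route. They minimize the total waiting-time under limits on the leg count and duration of each rotation, using Potts neurons to link each arrival to a departure. Their method takes of order $N^3$ operations for $N$ flights. On all their test problems it reached the minimal waiting-time of the problem without limits. The evidence is numerical, and nothing is claimed for other inputs.

Provable results are known for related problems, in which the arcs of a network are split into short routes.

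- Aircraft maintenance routing is polynomially solvable when routes have at most four arcs [5, 6].
- Pieńkosz and Kołtyś [7] studied the decomposition of an integral flow into paths with the longest path as short as possible. They proved strong NP-hardness and analyzed two approximation algorithms.
- Bhaskar et al. [8] obtained the ratio $O(\log k)$ for $k$ paths in *series-parallel* networks. For acyclic networks they showed hardness within $\log^{1-\varepsilon}k$, in the different setting where arcs may be left unused.

For general networks in which every arc must be used, any decomposition is within a factor $k$ of optimal. We know of no earlier polylogarithmic ratio, and of no earlier hardness result beyond a constant factor.

This paper supplies both, and applies them to the problem of ref. [1]. The method has two steps. First, a maximum flow is rounded to a family of trees directed towards HB, using the confluent flow technique of Chen et al. [9]. Then the crews are moved through the network so that, wherever branches of a tree meet, *the most heavily loaded crew continues along the tree*. The second step is the main new ingredient. It adapts the last-exit construction of Euler tours [10], and turns light trees into short rotations.

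Section 2 defines the problem, and Section 3 describes its unrestricted solutions. Section 4 reduces it to a small network. Confluent flows are reviewed in Section 5, and the method is developed in Section 6. Section 7 constructs hard problems, Section 8 collects the results, and Section 9 gives a summary. The appendices contain a toy example and the steps of the algorithm.

## 2 Problem Definition

We use the model of ref. [1]. There are $N$ flights, repeated with period $P$. Each airport has as many arrivals as departures, and HB has $k\ge1$ departures.

A *mapping* matches arrivals one-to-one to departures at every airport except HB. Connecting flight $i$ to flight $j$ costs the waiting-time

$$t^{(w)}_{ij}=\big(t_j^{\rm dep}-t_i^{\rm arr}\big)\bmod P .$$

A mapping splits the flights into $k$ rotations and possibly some loops that miss HB. It is a *schedule* if there are no such loops. A schedule is *legal* if each rotation has at most $L$ legs and a duration, flying plus waiting, of at most $T$. The task is to find a legal schedule of least total waiting-time $T_{\rm wait}$.

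Let $T^{\rm unr}_{\rm wait}$ be the least waiting-time over all mappings. The quality measure of ref. [1] is the excess

$$R=(T_{\rm wait}-T^{\rm unr}_{\rm wait})/P .$$

We call a problem *saturated* if it has a legal schedule with $R=0$. All problems tested in ref. [1] are saturated, and the size reduction used there presupposes this.

The *load* of a rotation is

$$\frac{\text{legs}}{L}+\frac{\text{duration}}{T}. \tag{1}$$

A legal rotation has load at most 2. A rotation of load $\alpha$ exceeds neither limit by more than a factor $\alpha$. Running times below count arithmetic operations and comparisons.

## 3 Properties of the Unrestricted Solutions

The facts in this section are elementary; see ref. [2] for a fuller treatment.

Consider an airport other than HB, with $n$ arrivals. Number its $2n$ *events* (arrivals and departures) cyclically in time, with arrivals first in case of ties. Gap $p$ runs from event $p$ to event $p+1$, where event $2n+1$ is event 1. Each connection made by a mapping is a *stay*, covering the gaps from its arrival to its departure. The length of a stay is its waiting-time.

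Let the *level* $h_p$ be the number of stays covering gap $p$. It rises by one at an arrival and falls by one at a departure. Hence

$$h_p=I_p+z ,$$

where the profile $I_p$ has minimum zero and does not depend on the mapping, and $z\in\{0,\dots,n\}$. The value $z=0$ is attained by starting at a gap with $I_p=0$ and serving the arrivals in order.

The local waiting-time is the sum of $h_p$ times the length of gap $p$, so each unit of $z$ costs one period. Writing $z_a$ for the value at airport $a$, we get

$$R=\sum_a z_a . \tag{2}$$

## 4 Reduction of Problem Size

Fix a vector $z=(z_a)$; the main case is $z=0$. We represent the mappings with these values by a directed multigraph $G_z$. Its vertices are HB and the events at the other airports. Each flight is an arc.

Waiting is represented by *ground arcs*. Placing $h_p$ parallel arcs across each gap could require of order $N^2$ arcs. We instead let crews skip stretches in which they are not needed.

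At each airport, bisect the interval $[1,2n+1]$ recursively down to the single gaps $[p,p+1]$. For an interval $J=[p,q]$ that occurs, let $d(J)$ count the departures among the events $p+1,\dots,q-1$, and set

$$\beta(J)=\max\{0,\;h_p-d(J)\}.$$

Suppose $J'=[p',q']$ is a half of $J$. Then $h_{p'}-d(J')$ exceeds $h_p-d(J)$ by the number of arrivals among $p+1,\dots,p'$ plus the number of departures among $q',\dots,q-1$. Therefore

$$0\le\beta(J')-\beta(J)\le q-p. \tag{3}$$

Insert $\beta(J')-\beta(J)$ ground arcs from $p'$ to $q'$. For the top interval insert $\beta([1,2n+1])\le2n$ arcs. The length of a ground arc is the time it spans.

Gap $p$ is now spanned by exactly $\beta([p,p+1])=h_p$ ground arcs. So $G_z$ is *balanced*: every vertex has equal in- and out-degree. By eq. (3), each depth of the bisection adds $O(n)$ arcs. Thus $G_z$ has $O(N)$ vertices and $O(N\log N)$ arcs.

A *decomposition* is a partition of all arcs into $k$ trails, each running from HB to HB without visiting it in between. Give a flight the weight $w=1/L+(\text{flight time})/T$, and a ground arc the weight $w=(\text{length})/T$.

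**Lemma 1.** *A schedule with values $z$ gives a decomposition of $G_z$ whose trail weights are the loads of its rotations. Conversely, a decomposition of $G_z$ gives a schedule with $R\le\sum_a z_a$, in which each load is at most the weight of the corresponding trail.*

*Proof.* Take a schedule. Of the $h_p$ stays covering gap $p$, at most $d(J)$ end inside $J=[p,q]$. So at least $\beta(J)$ stays cover all of $J$. Working downwards through the bisection, choose a set $C(J)$ of exactly $\beta(J)$ such stays, with $C(J)\subseteq C(J')$ whenever $J'$ is a half of $J$.

Assign the ground arcs of each interval to the stays that are first chosen there. For a single gap, every stay covering it is chosen. The arcs assigned to a stay therefore tile it, and every ground arc is used once.

Conversely, take a decomposition and connect the flights that are consecutive on a trail. The ground arcs between flights $i$ and $j$ have a nonnegative total length, congruent to $t^{(w)}_{ij}$ modulo $P$. This length is thus at least $t^{(w)}_{ij}$. All ground arcs together have length $T^{\rm unr}_{\rm wait}+P\sum_a z_a$. ∎

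## 5 Optimization with Confluent Flows

Let $H$ be a digraph with $k$ *sinks*, which have no outgoing edges, and a demand $w(u)\ge0$ at each node. Suppose a nonnegative flow on the edges satisfies

$$w(u)+\text{inflow}(u)\le1 \tag{4}$$

at every node, and that the left side equals the outflow at every non-sink.

A flow is *confluent* if each node uses only one outgoing edge, so that it runs along disjoint trees directed to the sinks. Chen et al. [9] showed that one can find such trees, each of total demand at most $1+\ln k$. We also need most of the trees to be much lighter than this. The three operations below are from ref. [9]. Only the potential is changed, so that it also counts finished trees.

**Lemma 2.** *If $H$ has $O(m)$ nodes and edges, one can find in $O(m^2)$ operations disjoint trees directed to the sinks, containing all nodes of positive demand, whose total demands $b_s$ satisfy*

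$$\sum_s(3/2)^{b_s}\le2k. \tag{5}$$

*Proof.* We grow a tree from each sink, and call the other nodes *free*. An edge from a free node into the tree of $s$ is regarded as an edge into $s$. During the process, $b_s$ denotes the demand in the tree plus the flow on these edges, so initially $b_s\le1$. Edges without flow are deleted. Free nodes without outflow have zero demand and are dropped. The operations are as follows.

**(A)** If a free node has only one outgoing edge, and it goes to a sink, add the node to that tree by this edge. No $b_s$ changes.

**(B)** Allow edges into sinks to be traversed in either direction, and all other edges only forwards. Given a cycle using no edge twice, decrease the flow on its forward edges and increase it equally on its backward edges, until an edge vanishes. Conservation is preserved, no free node gains outflow, and no $b_s$ changes.

**(C)** Suppose a sink $s$ has exactly one incoming edge, carrying $f$ from a node $u$, and $u$ also sends $g$ to another sink $s'$. If $b_s+2g\le b_{s'}$, redirect $g$ to $s$. Otherwise redirect $f$ to $s'$ and declare $s$ *closed*. A closed sink has no incoming edges and never changes again.

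Some operation applies as long as a free node remains. Indeed, suppose (B) does not. Then the edges into sinks form an undirected forest on the sinks and free nodes. Contracting its components leaves an acyclic digraph, since a directed cycle or loop would lift to a cycle for (B). So there is a component that contains a free node and whose free nodes send flow only to sinks. If (A) does not apply there, all its free nodes have degree at least two in the forest. Its leaves are then sinks, and (C) applies.

This argument finds an operation in $O(m)$ time. Each operation removes an edge, which gives the running time.

Put $c=3/2$ and

$$\Phi=\sum_{s\text{ not closed}}c^{\,b_s}+\tfrac34\sum_{s\text{ closed}}c^{\,b_s}.$$

Initially $\Phi\le3k/2$. The first case of (C) moves two values towards each other, so $\Phi$ does not increase, by convexity. In the second case $f+g\le1$ gives $b_{s'}<b_s+2-2f$. With $x=c^{-f}$, the change in $\Phi$ is

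$$c^{\,b_{s'}}(c^f-1)+\tfrac34c^{\,b_s-f}-c^{\,b_s}\le c^{\,b_s}\Big[\tfrac94(x-x^2)+\tfrac34x-1\Big]=-c^{\,b_s}\big(\tfrac32x-1\big)^2\le0 .$$

At the end, $\frac34\sum_s c^{\,b_s}\le\Phi\le3k/2$. ∎

Let $S_j$ be the total demand of the $j$ heaviest trees. Eq. (5) and convexity give

$$\frac{S_j}{j}\le\frac{\ln(2k/j)}{\ln(3/2)} . \tag{6}$$

## 6 Confluent Flow Approach to the Crew Scheduling Problem

In this section $G$ is any connected balanced digraph with $m$ arcs, weights $w\ge0$, and a vertex HB of out-degree $k\ge1$. It may contain directed cycles that miss HB.

### 6.1 Encoding

Let $B>0$. A *$B$-flow* assigns to each arc a number $y(e)$ with

$$0\le y(e)\le B-w(e),\qquad y(e)=0\ \text{ if $e$ leaves HB}, \tag{7}$$

$$\sum_{e\text{ out of }v}y(e)=\sum_{e\text{ into }v}\big(y(e)+w(e)\big)\qquad(v\ne\text{HB}). \tag{8}$$

Any decomposition with trail weights at most $B$ gives a $B$-flow: take $y(e)$ to be the weight preceding $e$ on its trail. The relaxation thus lets the crews that meet at a vertex share their loads freely.

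Finding a $B$-flow is a single maximum flow problem. Each vertex $v\ne$ HB must send the supply $\sum_{e\text{ into }v}w(e)$ to HB, through arcs of capacity $B-w(e)$.

Given a $B$-flow, scale the weights so that $B=1$. Form a digraph $H$ whose nodes are the *arcs* of $G$, with demands $w$. Its sinks are the $k$ arcs entering HB.

At each $v\neq$ HB, distribute the amounts $y(e)+w(e)$ of the incoming arcs over the amounts $y(e')$ of the outgoing arcs. This is possible by eq. (8). Filling the outgoing arcs one after another uses fewer than twice as many pairs $(e,e')$ as there are incoming arcs. These pairs are the edges of $H$. There are $O(m)$ of them, and eq. (7) gives eq. (4).

Apply Lemma 2. Any arc left outside the trees has weight zero. Attach it to the first arc of a shortest path from its head to HB; such paths exist because $G$ is connected and balanced. This creates no cycles and changes no tree weight.

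Now every arc $e$ not entering HB has a *parent* $\pi(e)$, which starts where $e$ ends. The arcs form $k$ trees, whose roots are the arcs entering HB, and eq. (6) holds. An arc without children is a *leaf*. In particular, all arcs leaving HB are leaves.

### 6.2 Crew Dynamics

Give one crew to each arc leaving HB. The *clock* of a crew is the total weight of the arcs it has been given, including its current one. Repeat the following step.

> Select an active crew with the lowest clock. Declare its current arc $e$ *completed*, and record the clock as $\tau(e)$.
>
> 1. If $e$ enters HB, retire the crew.
> 2. Otherwise, if all children of $\pi(e)$ are now completed, give the crew $\pi(e)$.
> 3. Otherwise, give it any unused leaf starting at the head of $e$.

**Lemma 3.** *The process yields a decomposition of $G$. Moreover, $\tau(e)\le\tau(s)$ whenever $e$ belongs to the tree with root $s$.*

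*Proof.* No arc is given out twice, since a non-leaf is given only at the completion of its last child.

Consider $v\ne$ HB, with $d$ incoming arcs, and with $r$ non-leaves among its $d$ outgoing arcs. The incoming arcs form $r$ groups of siblings. The last member of each group falls under rule 2. So rule 3 is invoked at most $d-r$ times at $v$, which is the number of leaves there. The process is therefore never stuck.

The $k$ crews retire on distinct arcs, so all $k$ roots are used. An arc is used only after all its descendants have been completed. Hence every arc is used.

The lowest active clock never decreases, and children are completed before their parents. This gives the inequality. ∎

### 6.3 Bounding the Rotations

Let $\ell_1\ge\dots\ge\ell_k$ be the trail weights, which are the values of $\tau$ at the roots. Put $\ell_{k+1}=0$, $W_0=0$, and

$$W_j=\sum_{i\le j}(\ell_i-\ell_{j+1}).$$

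Fix $j$ and let $\theta=\ell_{j+1}$. On each trail, the arcs with $\tau\le\theta$ form an initial part of weight at most $\theta$. So the arcs with $\tau>\theta$ have total weight at least $W_j$. By Lemma 3, they all lie in trees whose root has $\tau>\theta$, and there are at most $j$ such trees. Consequently

$$W_j\le S_j . \tag{9}$$

A balance condition on path lengths is also the key to the series-parallel bound of ref. [8]. Here it comes from the trees, and needs no assumption on the network.

Since $W_j-W_{j-1}=j(\ell_j-\ell_{j+1})$, summation by parts gives

$$\ell_i=\sum_{j=i}^k\frac{W_j-W_{j-1}}{j}\le\frac{S_k}{k}+\sum_{j=i}^{k-1}\frac{S_j}{j(j+1)} .$$

For $j\le x\le j+1$ we have $\ln(2k/j)/(j+1)\le\ln(4k/x)/x$. Eq. (6) now yields

$$\ell_i\le\frac{1}{\ln(3/2)}\left[\ln2+\int_i^k\frac{\ln(4k/x)}{x}\,dx\right]
=\frac{\ln2-\frac12\ln^24+\frac12\ln^2(4k/i)}{\ln(3/2)} .$$

Finally, $\ln2<\frac12\ln^24$ and $2\ln(3/2)>4/5$. Restoring the scale,

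$$\ell_i\le\tfrac54\,B\,\ln^2(4k/i),\qquad i=1,\dots,k. \tag{10}$$

## 7 Hard Problems

Fix an integer $M$ and a Boolean formula with $q$ clauses of three literals each. We build a balanced network that is acyclic apart from HB, and in which some arcs are marked *heavy*. It will have two properties.

- If the formula is satisfiable, some decomposition has at most two heavy arcs per trail.
- Otherwise, every decomposition has a trail with at least $M$ heavy arcs.

The basic gadget is a variant of the one of Even, Itai and Shamir [11], balanced by extra terminals as in ref. [12]. The work lies in repeating it so that the same crew is penalized many times.

### 7.1 The Gadget

A gadget has a list of *checkers*, each labelled by a clause. It contains a *track* through vertices $v_0,v_1,\dots,v_n$, where $n\le3q$ is the number of variables. Two parallel directed paths, or *lanes*, join $v_{i-1}$ to $v_i$, one for each value of variable $i$. The *main input* enters $v_0$, and the *main output* leaves $v_n$.

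Each checker has an input entering a vertex $x$ and an output leaving a vertex $x'$. For each literal of its clause, place a private arc $(u,u')$, with new endpoints, on the lane that makes the literal *false*. Add the arcs $(x,u)$ and $(u',x')$.

To balance the degrees, add *fresh* arcs from HB wherever incoming arcs are lacking, and *spare outputs* wherever outgoing arcs are lacking. A gadget with $c$ checkers has $5c+1$ spare outputs. It is acyclic. Note that the only arcs leaving $u$ are the private arc and one spare output.

**(a)** *If the formula is satisfiable, the gadget splits into paths that join the main input to the main output, each checker input to its own output, and the fresh arcs to the spare outputs.*

Let the main path follow a satisfying assignment. Each checker takes the private arc of a true literal, which lies on the other lane. What remains is balanced and acyclic, and so splits into paths from fresh arcs to spare outputs.

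**(b)** *If the formula is unsatisfiable and a trail joins the main input to the main output, then for some clause all trails entering at checkers with that label leave by spare outputs.*

The main trail cannot leave the track, so it defines an assignment. Take a clause that this assignment falsifies. The main trail uses all three private arcs of each checker of that clause. The trail of such a checker must therefore take the spare output at the vertex $u$ that it reaches.

### 7.2 The Block

Arrange gadgets in a complete $q$-ary tree, with the leaves at level 1 and the top at level $M$. All checker outputs and spare outputs are heavy. Connect the gadgets as follows.

- A gadget at level 1 has one checker per clause, fed directly from HB.
- A higher gadget has one checker for each spare output of each of its children, fed by that output. The checkers fed by the $i$th child are labelled by clause $i$.
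- The tracks of all gadgets are joined in series, children before parents.

The result is an acyclic *block*. Its *input* is the first main input. Its *outputs* are the last main output, all checker outputs, and the spare outputs of the top gadget.

If the formula is satisfiable, use (a) in every gadget. The trail entering at the input meets no heavy arc. Every other trail meets at most two, namely one spare output and one checker output.

If the formula is unsatisfiable, then in every decomposition

$$\text{the input trail meets a heavy arc of the block, or some trail has at least $M$ heavy arcs.} \tag{11}$$

To see this, suppose the input trail meets none. It then traverses every track, and (b) applies to every gadget. We claim that each gadget at level $j$ has a spare output that is at least the $j$th heavy arc on its trail.

At level 1 this is immediate from (b). At level $j>1$, let $i$ be the clause supplied by (b). The $i$th child has such an output for $j-1$. It feeds a checker labelled $i$, so its trail leaves by another spare output. This proves the claim, and $j=M$ gives (11).

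### 7.3 The Flight Schedule

Feed the input of one block from HB. Let each of its outputs be the input of a new block, and continue to depth $M$. The final outputs go to HB.

In the satisfiable case, a trail that enters a block at its input meets no further heavy arcs. So no trail has more than two. In the unsatisfiable case, the trail entering the first block passes through $M$ blocks, entering each at its input. By (11), it or some other trail has at least $M$ heavy arcs.

The numbers of checkers obey $c_1=q$ and $c_{j+1}=q(5c_j+1)$, so $c_j\le(6q)^j$. A block thus has $(6q)^{O(M)}$ arcs, and the whole network has $\Lambda\le(6q)^{O(M^2)}$ arcs.

Replace each heavy arc by a path of $\Lambda$ arcs. Make every vertex an airport and every arc a flight, so that $N\le\Lambda^2$. Number the airports other than HB as $1,\dots,V$ in topological order. At airport $a$, let all flights arrive at time $2a$ and depart at time $2a+1$. At HB, let them depart at time $0$ and arrive at time $2V+2$. Set

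$$P=T=2V+3,\qquad L=3\Lambda .$$

Every mapping is a schedule with $R=0$ that obeys the duration limit. If the formula is satisfiable, a legal schedule exists. Otherwise every schedule has a rotation with at least $M\Lambda=(M/3)L$ legs.

## 8 Results

**Theorem 1.** *In $O(N^2\log^2N)$ operations one can either certify that a crew scheduling problem is not saturated, or find a schedule with $R=0$ whose $i$th most loaded rotation satisfies*

$$\frac{\text{legs}}{L}+\frac{\text{duration}}{T}\le\frac52\ln^2\frac{4k}{i},\qquad i=1,\dots,k .$$

*Proof.* If the problem is saturated, then by eq. (2) and Lemma 1 the network $G_0$ is connected and has a 2-flow. Failure of either condition is therefore a certificate. If both hold, apply Section 6 with $B=2$. Eq. (10) and Lemma 1 give the schedule.

The network has $O(N)$ vertices and $m=O(N\log N)$ arcs. The maximum flow takes $O(Nm\log N)$ operations [13], and the remaining steps take $O(m^2)$. ∎

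In particular, fewer than $\varepsilon k$ rotations have load above $\frac52\ln^2(4/\varepsilon)$, whatever the size of the problem.

If the limits leave enough room, the answer is exact. Suppose some schedule with $R=0$ has all loads at most $B=4/(5\ln^2(4k))$. Running the method with this $B$ gives a legal, and hence optimal, schedule.

**Theorem 2.** *Unless P = NP, no polynomial-time algorithm finds, for every saturated problem, a schedule that exceeds the leg limit by at most a constant factor. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$, the same holds for the factor $(\log N)^{1/2-\varepsilon}$, for any fixed $\varepsilon>0$.*

*Proof.* By Section 7, an algorithm with factor below $M/3$ decides satisfiability. For constant $M$ the construction is polynomial.

For the second statement, assume $\varepsilon<1/2$ and take $M=\lceil\log q\rceil^\gamma$ with an integer $\gamma>1/(4\varepsilon)$. The construction is quasi-polynomial, and $\log N=O(M^{2+1/\gamma})$. Since $(2+1/\gamma)(1/2-\varepsilon)<1$, we get $(\log N)^{1/2-\varepsilon}<M/3$ for large $q$. ∎

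The hard problems have rotations shorter than one period, as do the tests in ref. [1]. We next remove the assumption of saturation, to the extent that this is possible.

**Theorem 3.** *Suppose a problem has $A$ airports besides HB, and an optimal legal schedule with excess $R^*$. A schedule with $R\le R^*$ and the load bounds of Theorem 1 can be found in $\binom{A+R^*}{A}\,O(N^2\log^2N)$ operations. This is polynomial if $A$ or $R^*$ is bounded. In general, finding any schedule with $R\le R^*$ is NP-hard, even if the limits may be ignored.*

*Proof.* Try the vectors $z$ in order of increasing $\sum_a z_a$, until $G_z$ is connected and has a 2-flow. By eq. (2) and Lemma 1, this happens at a sum of at most $R^*\le N$. Then proceed as in Theorem 1.

For hardness we reduce from vertex cover. Given a graph with edges numbered $1,\dots,E$, make its vertices airports and set $P=4E+4$. Give each airport a round trip from HB, arriving there at time 1 and leaving at time 2. For edge number $u$, with ends $a$ and $b$, add two flights. One leaves $a$ at $4u+1$ and reaches $b$ at $4u+2$. The other leaves $b$ at $4u+3$ and reaches $a$ at time $4u$ of the next period. Take $L=N$ and $T=2NP$, so that every schedule is legal.

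If $z_a=0$, each arrival at $a$ must connect to the departure one time unit later. An edge with $z_a=z_b=0$ then forms a loop. So in any schedule, the airports with $z_a>0$ form a vertex cover.

Conversely, given a cover, assign each edge to an end in the cover. At each such airport, consider the visits of its round trip and of its assigned edges. Connect the arrival of each of these visits to the departure of the cyclically next one, and leave the other visits unchanged. This merges the loops into the round trip, with $z_a\le1$. Thus $R^*$ is the minimum size of a vertex cover. ∎

Finally, Sections 6 and 7 apply beyond crew scheduling.

**Corollary.** *In a connected balanced digraph with nonnegative weights and a root of out-degree $k$, the least possible maximum trail weight of a decomposition can be approximated in polynomial time within $\frac54\ln^2(4k)$. The hardness bounds of Theorem 2 hold with $N$ the number of arcs, even for unit weights and when deleting the root leaves an acyclic digraph.*

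*Proof.* The least $B$ satisfying eqs. (7, 8) is found by linear programming, and is a lower bound on the optimum. Apply eq. (10). The hard instances are those of Section 7. ∎

This covers the problem of ref. [7] for an acyclic integral flow of value $k$. Identify the source with the sink, and represent each unit of flow on an arc by a separate arc. The time is then polynomial in the total number of such units.

## 9 Summary

For saturated problems, the minimal waiting-time can always be reached in nearly quadratic time, with every flight covered once and the rotation limits stretched by $O(\log^2k)$. Under a standard complexity assumption, a stretch polylogarithmic in the problem size is also necessary.

The guarantee is asymptotic, and the schedule returned need not be legal. For $k=200$ the worst-case factor is about 112, which says nothing useful at the sizes tested in ref. [1]. We have made no numerical experiments, and make no claim about practical performance.

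The exact power of the logarithm, between $1/2$ and $2$, remains open. Our upper bound loses one logarithm in forming the trees and another in moving the crews.

## Appendix A. A Toy Example

Take the kernel of the toy problem in ref. [1], and count legs only. Arcs 1 and 3 run from HB to one airport, with weights 3 and 2. Arcs 2 and 4 return, with weights 2 and 1.

The unique 4-flow has $y(2)=2$ and $y(4)=3$. Before scaling, it can be distributed as two units from arc 1 to arc 2, one unit from 1 to 4, and two units from 3 to 4. Operation (A) attaches arc 3 to arc 4. Operation (C) at sink 2 closes that sink, and arc 1 is then attached to arc 4. The trees are $\{2\}$ and $\{1,3,4\}$, with weights 2 and 6.

The crew on arc 3 has the lower clock and moves first. Its parent still waits for arc 1, so it takes the leaf 2. The other crew then takes arc 4. Both rotations have four legs, which is optimal.

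## Appendix B. The Algorithm

1. Compute the profile $I_p$ at every airport, and build $G_0$ (Sections 3 and 4).
2. Find a 2-flow. If there is none, or if $G_0$ is disconnected, report that the problem is not saturated.
3. Form $H$ and apply operations (A)–(C). Attach the remaining arcs (Sections 5 and 6.1).
4. Move the crews in order of their clocks (Section 6.2).
5. Delete the ground arcs from the trails, and output the rotations.
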